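\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}

\begin{document}

\begin{center}
{\bf \Large A Short Proof of the Extremal Bound for\\[3pt] Multidimensional Tuple Permutation Matrices}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The extremal function $f(n,P,d)$ of a $d$-dimensional zero-one matrix $P$ measures how many ones an array of side $n$ can hold without containing $P$. Geneson and Tian proved that $f(n,P,d)=\Theta(n^{d-1})$ when $P$ is a tuple permutation matrix. Their proof takes the theorems of Marcus--Tardos and Klazar--Marcus as inputs.

We give a short proof that uses no outside result, and so reproves those two theorems as well. The idea is to cut the ones into packets of equal cardinality and to contract only two of the $d$ coordinates. A small modification gives $f(n,P,d)\le (j-1)2^{13kd}n^{d-1}$ for a $j$-tuple permutation matrix generated by a permutation matrix of side $k$. This recovers the constant $2^{O(k)}$ of Geneson and Tian, with an exponent linear in the dimension.
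\end{abstract}

\section{Introduction}

A basic question in the extremal theory of matrices is which forbidden patterns have extremal functions of the smallest possible order. Permutation matrices are the best known examples. This paper concerns the patterns obtained from them by repeating every one several times in a fixed direction.

Write $[n]=\{1,\ldots,n\}$. We identify a $d$-dimensional $0$-$1$ matrix $A$ with the set of positions of its ones, so $|A|$ is the number of ones. A \emph{row} is a line parallel to the first axis. The matrix $A$ \emph{contains} a matrix $P$ if some submatrix of $A$ of the same size as $P$ has a one wherever $P$ does, and it \emph{avoids} $P$ otherwise. Let $f(n,P,d)$ be the largest size of a set $A\subseteq[n]^d$ that avoids $P$.

A \emph{permutation matrix} of side $k$ is a set of $k$ points of $[k]^d$, any two of which differ in every coordinate. Repeating each of its cross sections perpendicular to a chosen axis $j$ times in succession gives a \emph{$j$-tuple permutation matrix} generated by it. By symmetry we always choose the first axis, so each one becomes $j$ consecutive ones in a row. As in \cite{GT}, let $F(n,j,k,d)$ be the maximum of $f(n,P,d)$ over all $j$-tuple permutation matrices $P$ generated by permutation matrices of side $k$. The lower bound on $F$ is immediate.

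\begin{pro}\label{easy}
If $j\ge2$, then $F(n,j,k,d)\ge n^{d-1}$.
\end{pro}
\begin{proof}
The matrix $\{1\}\times[n]^{d-1}$ has no two ones in a row.
\end{proof}

In two dimensions, Marcus and Tardos \cite{MT} proved a linear upper bound for permutation matrices, answering a question of F\"uredi and Hajnal \cite{FH}. Fox \cite{Fox} reduced the constant to $2^{O(k)}$, and Cibulka and Kyn\v{c}l \cite{CK} sharpened the exponent. Geneson \cite{G} extended the linear bound to tuple permutation matrices, as Keszegh \cite{K} had conjectured. The recent pattern transformations of Geneson and Pettie \cite{GP} reprove most known linear bounds but, as they note, not those for permutation and double permutation matrices.

In higher dimensions, Klazar and Marcus \cite{KM} obtained the bound $O(n^{d-1})$ for permutation matrices, and Methuku and P\'alv\"olgyi \cite{MP} gave another proof. The main theorem of Geneson and Tian \cite[Theorem 3.1]{GT} is the common generalization
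\[
F(n,j,k,d)=\Theta(n^{d-1})\qquad(j\ge2).
\]
They also showed that the constant in the upper bound is $2^{O(k)}$ for fixed $j$ and $d$ \cite[Theorem 4.1]{GT}. We know of no other proof of these results in all dimensions.

The difficulty with tuples is that contraction does not preserve avoidance: two ones from different rows may land in the same row. In \cite{G,GT} this is handled by a greedily defined auxiliary matrix, which groups cubical blocks into chunks of varying length and weight. In \cite{GT}, one kind of chunk is then counted with the Klazar--Marcus theorem. Another kind is counted, in each of $d-1$ directions, by a projection, a contraction and a further pigeonhole argument.

In this paper we instead sort the ones of each thin two-dimensional strip from left to right and cut the list into \emph{packets of equal cardinality}. A packet either meets many rows or has many ones in one row, and this makes the greedy construction unnecessary. We contract only the first two coordinates, so the case analysis is the same in every dimension. The result is a single recursion with three cases, as in the original argument of Marcus and Tardos. It needs neither a prior theorem on permutation matrices nor a reduction to $j=2$.

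Several ingredients are borrowed. The contraction scheme, with its pigeonhole argument over sets of coordinates, is from \cite{MT}, and the induction on the dimension is from \cite{KM}. Recording a group of ones by the block where it starts is from \cite{G}, and lengthening the tuples as the dimension drops is from \cite{GT}. Our grids are a variant of the interval minors of \cite{Fox}. Cutting a list into pieces of fixed length is a familiar device in the study of Davenport--Schinzel sequences. All statements that we use are proved below.

Section \ref{tuple} contains the whole proof of the main theorem. Section \ref{constant} adapts it to give the exponential constant, and Section \ref{conclusion} closes with some remarks.

\section{Tuple permutation matrices}\label{tuple}

\begin{theo}[Geneson and Tian]\label{main}
For all fixed $j\ge2$ and $k,d\ge1$, we have $F(n,j,k,d)=\Theta(n^{d-1})$.
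\end{theo}

Fix $k$. Choose $k$ disjoint intervals of integers on each of the $d$ axes, and call their $k^d$ products \emph{cells}. Such a choice is a \emph{$j$-grid} of $A$ if every cell contains $j$ ones of $A$ in a common row. Let $G_d(n,j)$ be the largest size of a set $A\subseteq[n]^d$ with no $j$-grid.

Given a $j$-grid and a permutation matrix $P$ of side $k$, number the intervals on each axis in increasing order. The $k$ cells indexed by the ones of $P$ then supply a copy of the $j$-tuple permutation matrix generated by $P$. Hence
\begin{equation}\label{FG}
F(n,j,k,d)\le G_d(n,j).
\end{equation}

To bound $G_d(n,j)$, fix $n$, $d\ge2$ and $j\ge2$, and put
\[
u=jk^2,\qquad t=4u,\qquad b=G_{d-1}(n,j+2).
\]
Write points as $(x,y,z)$, where $z\in[n]^{d-2}$ is the empty tuple if $d=2$. A row is specified by a pair $(y,z)$. For $m\le n$, let $g(m)$ be the largest size of a set $A\subseteq[m]\times[m]\times[n]^{d-2}$ with no $j$-grid. Thus $g(n)=G_d(n,j)$.

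Take such a set $A$. Split $[m]$ into $h=\lceil m/t\rceil$ consecutive intervals $W_1,\ldots,W_h$ of size at most $t$, called \emph{segments}. The $hn^{d-2}$ sets $[m]\times W_c\times\{z\}$ are called \emph{strips}. In each strip, list the ones of $A$ in nondecreasing order of $x$, breaking ties arbitrarily. Cut the list into \emph{packets} of $u$ consecutive ones, leaving fewer than $u$ ones at the end. A packet is
\begin{itemize}
\item \emph{tall} if it meets at least $k$ rows;
\item \emph{short} if it is not tall and all its $x$-coordinates lie in one segment;
\item \emph{long} otherwise.
\end{itemize}
Since $u=jk^2$, every short or long packet has at least $jk$ ones in a single row. We count the three kinds in turn.

\begin{lem}\label{tall}
There are at most $2^thb$ tall packets.
\end{lem}
\begin{proof}
Label each tall packet with a set $Y$ of $k$ distinct $y$-coordinates that occur in it. A label is a subset of a segment, so there are at most $2^th$ labels. Suppose that more than $b$ packets have the label $Y$. Fix $y_0\in Y$ and pick a point $(x,y_0,z)$ from each of them. Packets are disjoint, so the resulting points $(x,z)$ are distinct. They therefore form a $(d-1)$-dimensional matrix with a $(j+2)$-grid.

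Let $I\times Z$ be a cell of this grid, where $I$ is its interval on the $x$-axis. It contains $j+2$ points with a common $z$, and these come from $j+2$ packets of one strip. Discard the earliest and the latest of these packets. The other $j$ lie between them in the list, so all their $x$-coordinates are in $I$. For every $y\in Y$, each of these $j$ packets has a one in the row $(y,z)$. Thus $I\times\{y\}\times Z$ contains $j$ ones in a row. Adding the $k$ singletons of $Y$ as intervals on the $y$-axis gives a $j$-grid of $A$, a contradiction.
\end{proof}

\begin{lem}\label{short}
There are at most $2^thb$ short packets.
\end{lem}
\begin{proof}
In each short packet pick $jk$ ones in a row, and label the packet with the set $X$ of their $x$-coordinates. Again there are at most $2^th$ labels. Suppose that more than $b$ packets have the label $X$. Packets are disjoint, so their chosen rows $(y,z)$ are distinct. These pairs form a $(d-1)$-dimensional matrix with a $(j+2)$-grid. In particular, every cell of this grid contains a pair $(y,z)$ with $X\times\{(y,z)\}\subseteq A$. Adding $k$ disjoint intervals on the $x$-axis, each containing $j$ elements of $X$, gives a $j$-grid of $A$, a contradiction.
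\end{proof}

\begin{lem}\label{long}
There are at most $g(h)$ long packets.
\end{lem}
\begin{proof}
Represent a long packet by $(a,c,z)$ if its first point lies in $W_a\times W_c\times\{z\}$. Let $C\subseteq[h]\times[h]\times[n]^{d-2}$ be the set of representatives. A long packet that starts in $W_a$ ends beyond $W_a$, so all later packets of its strip start beyond $W_a$. Hence $|C|$ is the number of long packets.

If $(a,c,z)$ and $(a',c,z)$ belong to $C$ and $a<a'$, then the packet represented by the first point lies entirely in $(W_a\cup\cdots\cup W_{a'})\times W_c\times\{z\}$. Suppose that $C$ has a $j$-grid. Replace each interval on the first two axes by the union of the segments that it indexes. Since $j\ge2$, every new cell contains a whole long packet, and hence $j$ ones of $A$ in a row. This is a $j$-grid of $A$, a contradiction. So $|C|\le g(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
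Put $K=2^{t+1}b+tn^{d-2}$. Each packet has $u$ ones, and each strip has fewer than $u$ ones left over. The three lemmas give
\begin{equation}\label{rec}
g(m)\le u\bigl(g(h)+2^{t+1}hb+hn^{d-2}\bigr)\le u\bigl(g(h)+Kh\bigr).
\end{equation}
It follows by induction on $m$ that $g(m)\le Km$. Indeed, if $m\le t$, then $g(m)\le m^2n^{d-2}\le Km$. If $m>t$, then $h\le 2m/t=m/(2u)<m$, so $g(m)\le2uKh\le Km$.

Taking $m=n$, we obtain
\[
G_d(n,j)\le 2^{t+1}\,n\,G_{d-1}(n,j+2)+t\,n^{d-1},\qquad t=4jk^2 .
\]
In dimension one, any $jk$ ones give a $j$-grid, so $G_1(n,j)<jk$. Induction on $d$, for all $j\ge2$ at once, now gives $G_d(n,j)=O(n^{d-1})$. The theorem follows from (\ref{FG}) and Proposition \ref{easy}.
\end{proof}

A matrix that avoids a permutation matrix also avoids the tuple permutation matrices generated by it. The theorems of Marcus--Tardos and Klazar--Marcus are therefore consequences of this proof.

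\section{Limit superior}\label{constant}

We now bound $S(P,d)=\limsup_{n\to\infty}f(n,P,d)/n^{d-1}$ by an estimate that holds for every $n$.

\begin{theo}\label{exp}
For all $j\ge2$ and $n,k,d\ge1$,
\[
F(n,j,k,d)\le G_d(n,j)\le(j-1)\,2^{13kd}\,n^{d-1}.
\]
In particular, for fixed $j$ and $d$, we have $S(P,d)=2^{O(k)}$ whenever $P$ is a permutation matrix of side $k$ or a $j$-tuple permutation matrix generated by one.
\end{theo}

For comparison, the induction in \cite[Section 4.1]{GT} multiplies the constant by about $d\,2^{kd(d+2)}$ on reaching dimension $d$, which gives $2^{O(kd^3)}$ for permutation matrices. For two-dimensional permutation matrices, the bounds in \cite{Fox,CK} have smaller exponents than ours.

We need two lemmas. The first is the thinning argument of \cite[Lemma 3.2]{GT}, applied to grids.

\begin{lem}\label{thin}
If $j\ge2$, then $G_d(n,j)\le(j-1)G_d(n,2)$.
\end{lem}
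\begin{proof}
Let $A$ have no $j$-grid. Number the ones of each row from left to right, and keep those numbered $1,j,2j-1,\ldots$. At least $|A|/(j-1)$ ones are kept. A cell with two kept ones in a row contains $j$ ones of $A$ in that row, so the kept ones have no $2$-grid.
\end{proof}

The second lemma reduces the number of labels in a segment from $2^t$ to $t^2$. It is a direct version of Fox's halving argument \cite{Fox}, and it takes the place of the recurrence and double induction in \cite[Lemmas 4.3 and 4.4]{GT}. A \emph{$q$-comb} is a collection of $q$ disjoint intervals, called \emph{teeth}. A set \emph{fills} a comb if it meets every tooth.

\begin{lem}\label{comb}
Let $q\ge1$, and let $W$ be an interval of at most $t=2^r$ integers. There is a family of $q$-combs, with at most $t^2$ members, such that every $T\subseteq W$ with $|T|\ge2^{q-1}$ fills one of them.
\end{lem}
\begin{proof}
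Enlarge $W$ to size $t$. Halve it $r$ times, always keeping a half that holds at least half of the surviving elements of $T$. This ends at a singleton $\{w\}\subseteq T$. The number of survivors drops only when the discarded half meets $T$, and then by a factor of at most $2$. So at least $q-1$ discarded halves meet $T$. Any $q-1$ of these, together with $\{w\}$, form a comb filled by $T$. This comb is determined by $w$ and a subset of the $r$ steps, which leaves at most $t\cdot2^r=t^2$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
By (\ref{FG}) and Lemma \ref{thin}, it is enough to bound $G_d(n,2)$. For $d\ge2$, form packets as in Section \ref{tuple}, now with
\[
j=2,\qquad u=2^{3k-2},\qquad t=4u=2^{3k},\qquad b=G_{d-1}(n,2).
\]
Call a packet tall if it meets at least $2^{k-1}$ rows, and divide the others into short and long packets as before. Every short or long packet has at least $2^{2k-1}\ge2$ ones in a row. For each segment, fix the families given by Lemma \ref{comb} for $q=k$ and $q=2k$.

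\medskip\noindent
{\bf Case 1: tall packets.}
Label a tall packet with the segment containing its $y$-coordinates and a $k$-comb that they fill. There are at most $t^2h$ labels. Suppose that more than $t(t+2)b$ packets share a label, and pick a point $(x,y,z)$ from each. Every pair $(x,z)$ arises at most $t$ times, so by Lemma \ref{thin} these pairs have a $(t+3)$-grid. As in Lemma \ref{tall}, each cell $I\times Z$ yields $t+1$ packets of one strip, with $z\in Z$ and all $x$-coordinates in $I$. Given a tooth $Y$, each of these packets has a one in $I\times Y\times Z$. The strip has at most $t$ rows, so two of these ones share a row. Adding the teeth as intervals on the $y$-axis gives a $2$-grid of $A$, a contradiction. Hence there are at most $t^3(t+2)hb$ tall packets.

\medskip\noindent
{\bf Case 2: short packets.}
For each short packet choose a row in which it has at least $2^{2k-1}$ ones. Label the packet with the segment containing the $x$-coordinates of these ones and a $2k$-comb that they fill. Suppose that more than $tb$ packets share a label. A row has at most $t$ entries over the segment, so at most $t$ of these packets choose it. The chosen pairs $(y,z)$ thus number more than $b$ and have a $2$-grid. Join the teeth in consecutive pairs to form $k$ disjoint intervals on the $x$-axis. Every chosen row has two ones over each of these intervals, so $A$ has a $2$-grid, a contradiction. There are at most $t^2h$ labels, and hence at most $t^3hb$ short packets.

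\medskip\noindent
{\bf Case 3: long packets.}
The proof of Lemma \ref{long} uses only that a long packet extends over more than one segment and has $j$ ones in a row. So there are still at most $g(h)$ long packets.

\medskip
Adding the three counts and the leftover ones gives $g(m)\le u(g(h)+Kh)$ with $K=t^3(t+3)b+tn^{d-2}$. The induction following (\ref{rec}) applies unchanged, so
\[
G_d(n,2)\le t^3(t+3)\,n\,G_{d-1}(n,2)+t\,n^{d-1}.
\]
Since $t\ge8$, we have $t^3(t+3)+t\le2t^4\le2^{13k}$. Starting from $G_1(n,2)<2k\le2^{13k}$, induction on $d$ gives $G_d(n,2)\le2^{13kd}n^{d-1}$.
\end{proof}

\section{Conclusions and future directions}\label{conclusion}

With packets of equal cardinality in place of blocks, the Marcus--Tardos recursion applies directly to tuple permutation matrices in every dimension. It finds one grid that contains all $j$-tuple permutation matrices of a given side and direction. Labeling the packets by combs gives an exponential constant from the same recursion.

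We have not optimized the number $13$ in Theorem \ref{exp}. It would be interesting to determine how the best constant for $G_d(n,j)$ grows with $d$. Our method does not address the question, raised in \cite{GT}, of whether $f(n,P,d)/n^{d-1}$ converges when $d>2$.

\end{document}
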